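\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\gev}{\mathfrak g_{\bar 0}}
\newcommand{\god}{\mathfrak g_{\bar 1}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathscr H}
\newcommand{\cK}{\mathscr K}
\newcommand{\bU}{\mathbf U}
\newcommand{\Ge}{G_\varepsilon}
\newcommand{\dd}{\mathrm d}
\newcommand{\LL}{\mathrm L}
\newcommand{\RR}{\mathsf R}
\newcommand{\whpi}{\widehat\pi}
\newcommand{\whsi}{\widehat\sigma}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}

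\title{An elementary proof of the $C^*$-algebra correspondence\\ for Lie supergroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Neeb and Salmasian attached a $C^*$-algebra $\cA$ to each finite dimensional Lie supergroup $(G,\fg)$, and proved that the unitary representations of $(G,\fg)$ and the nondegenerate $*$-representations of $\cA$ form isomorphic categories. We give a short proof of this theorem, in which the action of $\fg$ is recovered as a limit along a Dirac sequence. It uses neither the Dixmier--Malliavin Theorem, nor the theory of smoothing operators, nor multiplier algebras.
\end{abstract}

\section{Introduction}

The analytic theory of unitary representations of Lie supergroups was founded by Carmeli, Cassinelli, Toigo and Varadarajan \cite{CCTV}. In their setting a Lie supergroup is a Harish-Chandra pair $(G,\fg)$, and a representation consists of a unitary representation $(\pi,\cH)$ of $G$ and a compatible action $\rho^\pi$ of $\fg$ on the space $\cH^\infty$ of smooth vectors.

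In order to disintegrate such representations, Neeb and Salmasian \cite{NS} introduced a $C^*$-algebra $\cA=\cA(G,\fg)$. It is a completion of the crossed product $\cA^\circ=\bU(\fg_\C)\otimes\cD(\Ge)$, where $\Ge$ is $G$ with a parity element adjoined. Their main theorem \cite[Sec.\ 6]{NS} says that the formula $\whpi(D\otimes f)=\rho^\pi(D)\pi(f)$ identifies the category of unitary representations of $(G,\fg)$ with that of nondegenerate $*$-representations of $\cA$.

The difficulty is to make $\fg$ act on all smooth vectors when only a representation $\Pi$ of $\cA$ is given. In \cite{NS}, the group and the superalgebra act through the multiplier algebras of $\cA$ and $\cA^\circ$, so that $\fg$ acts on $\Pi(\cA^\circ)\cH$. This space must then be identified with $\cH^\infty$. One inclusion is derived from the characterization of smoothing operators in \cite[Thm 2.11]{NSZ}, and the other from the factorization theorem of Dixmier and Malliavin \cite{DM}. We know of no other proof in the literature. A related result of Alldridge \cite{Al}, on smooth representations and convolution superalgebras, also belongs to the Dixmier--Malliavin circle of ideas.

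The purpose of this article is to show that the identification can be skipped. The representation $\pi$ of the group comes from the classical correspondence for $L^1(\Ge)$. For $x\in\fg$ and any smooth vector $v$ we then set
\[
\rho^\pi(x)v:=\lim_{n\to\infty}\Pi(x\otimes f_n)v,
\]
where $(f_n)$ is a Dirac sequence. The limit exists because the square of an odd element is even. It satisfies $\Pi(a)\rho^\pi(x)v=\Pi(ax)v$ for all $a\in\cA^\circ$, and the algebraic axioms of a representation can be read off from this identity. We never need to differentiate or integrate an $\cA$-valued function, or to factor a vector or a test function. The result, Theorem \ref{thm-main}, is the theorem of \cite{NS} for the same algebra and in the same generality. Nothing from \cite{NS} is assumed in its proof.

Several ingredients are due to others. The algebra, the functor and the estimate in Proposition \ref{prp-bound} come from \cite{NS}. Controlling an odd operator by its square, and deducing from covariance that it preserves smooth vectors, are ideas from \cite[Sec.\ 2]{CCTV}; see also \cite{MNS}. Regularization by Dirac sequences goes back to G\aa rding \cite{Ga}. Describing unbounded operators by the way they multiply a normed algebra is a standard device; see \cite{Sch} and \cite{Me}. Our contribution is to apply the limit formula and the identity above directly to $\Pi$.

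Section \ref{sec-def} fixes notation and recalls what we need about Lie groups. Sections \ref{sec-crossed} and \ref{sec-cstar} construct $\cA^\circ$ and $\cA$. The theorem is proved in Section \ref{sec-nondeg}. In Section \ref{sec-unique} we observe that the CCR criterion of \cite{NS} also has a proof without factorization.

\section{Basic definitions}\label{sec-def}

A \emph{Lie supergroup} $(G,\fg)$ consists of a finite dimensional real Lie superalgebra $\fg=\gev\oplus\god$, a Lie group $G$ with Lie algebra $\gev$, and a smooth action $\Ad$ of $G$ on $\fg$ by automorphisms. This action extends the adjoint action on $\gev$, and its differential is the bracket. Put $\Ge:=G\times\{\mathbf 1,\varepsilon\}$, where $\varepsilon^2=\mathbf 1$, and let $\Ad(\varepsilon)$ be the parity automorphism of $\fg$.

We write $\bU$ for the enveloping algebra of $\fg_\C$, and $\alpha_g$ for its automorphism induced by $\Ad(g)$. Let $D\mapsto D^\dagger$ be the antilinear anti-involution of $\bU$ with $y^\dagger=-y$ for $y\in\gev$ and $x^\dagger=-ix$ for $x\in\god$. Thus
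\begin{equation}\label{eq-square}
x^\dagger x=-\tfrac i2[x,x]\quad\text{for }x\in\god .
\end{equation}
Every $D\in\bU$ lies in a finite dimensional $\Ge$-invariant subspace, so there are $E_i\in\bU$ and $\eta_i\in C^\infty(\Ge)$ with
\begin{equation}\label{eq-coeff}
\alpha_g(D)=\sum_{i=1}^r\eta_i(g)E_i\quad\text{for all }g\in\Ge .
\end{equation}

\begin{dfn}
A \emph{unitary representation} $(\pi,\rho^\pi,\cH)$ of $(G,\fg)$ is a strongly continuous unitary representation $(\pi,\cH)$ of $\Ge$, together with a unital homomorphism $\rho^\pi:\bU\to\End_\C(\cH^\infty)$, such that for $v,w\in\cH^\infty$:
\begin{itemize}
\item[(R1)] $\rho^\pi(y)v=\dd\pi(y)v$ for $y\in\gev$;
\item[(R2)] $\la\rho^\pi(D)v,w\ra=\la v,\rho^\pi(D^\dagger)w\ra$ for $D\in\bU$;
\item[(R3)] $\pi(g)\rho^\pi(D)v=\rho^\pi(\alpha_g(D))\pi(g)v$ for $g\in\Ge$ and $D\in\bU$.
\end{itemize}
A \emph{morphism} is a bounded operator that intertwines the actions of $\Ge$ (hence preserves smooth vectors) and of $\bU$.
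\end{dfn}

It is enough to check (R2) and (R3) for $D\in\fg$. This is the definition of \cite{NS}, with the grading of $\cH$ recorded by the eigenspaces of $\pi(\varepsilon)$. Indeed, (R3) for $g=\varepsilon$ says that $\rho^\pi$ respects parity, and an operator intertwines the actions of $\varepsilon$ exactly when it is even.

The rest of this section concerns only the Lie group $\Ge$. Fix a left Haar measure $dg$, with modular function $\Delta$. Let $\cD:=C_c^\infty(\Ge)$, with convolution $\star$ and involution $f^*(g):=\Delta(g)^{-1}\overline{f(g^{-1})}$. Put $\LL_gf(g'):=f(g^{-1}g')$ and $\RR_yf:=\frac{d}{dt}\big|_{t=0}\LL_{\exp ty}f$ for $y\in\gev$. Fix a \emph{Dirac sequence} $(f_n)$ in $\cD$, so that $f_n\geq0$, $\int f_n\,dg=1$, and the supports shrink to $\mathbf 1$.

If $(\pi,\cH)$ is a strongly continuous unitary representation of $\Ge$, then $\pi(f):=\int f(g)\pi(g)\,dg$ defines a $*$-representation of $\cD$. We have $\|\pi(f)\|\le\|f\|_{L^1}$ and $\pi(f_n)\to1$ strongly. Moreover \cite{Ga},
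\begin{equation}\label{eq-garding}
\pi(f)\cH\subseteq\cH^\infty,\qquad \pi(g)\pi(f)=\pi(\LL_gf),\qquad \dd\pi(y)\pi(f)=\pi(\RR_yf).
\end{equation}
Conversely, every nondegenerate $*$-representation $\Phi$ of $\cD$ with $\|\Phi(f)\|\le\|f\|_{L^1}$ extends to $L^1(\Ge)$, and is therefore of the form $\Phi(f)=\pi(f)$ for such a $\pi$ \cite[Sec.\ 13.3]{Di}.

Choose a basis $y_1,\dots,y_m$ of $\gev$, and let $\cH^1$ be the completion of $\cH^\infty$ for the norm
\[
\|v\|_{C^1}^2:=\|v\|^2+\sum_{j=1}^m\|\dd\pi(y_j)v\|^2 .
\]

\begin{lem}\label{lem-C1}
For $v\in\cH^\infty$, the map $\Ge\to\cH^1$, $g\mapsto\pi(g)v$ is smooth, and $\|\pi(f_n)v-v\|_{C^1}\to0$.
\end{lem}

\begin{proof}
The map $w\mapsto(w,\dd\pi(y_1)w,\dots,\dd\pi(y_m)w)$ identifies $\cH^1$ with a closed subspace of $\cH^{\oplus(m+1)}$. Each component $\dd\pi(y_j)\pi(g)v=\frac d{dt}\big|_{t=0}\pi(\exp(ty_j)g)v$ is smooth in $g$, which proves the first claim. Differentiation under the integral gives $\dd\pi(y_j)\pi(f_n)v=\int f_n(g)\,\dd\pi(y_j)\pi(g)v\,dg$, and by continuity at $g=\mathbf 1$ this tends to $\dd\pi(y_j)v$.
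\end{proof}

\section{The crossed product $*$-algebra $\cA^\circ$}\label{sec-crossed}

Regard $\cA^\circ:=\bU\otimes\cD$ as a space of $\bU$-valued functions on $\Ge$, and abbreviate $1\otimes f$ to $f$. The product and involution of \cite{NS} are
\[
(ab)(g'):=\int a(g)\,\alpha_g\big(b(g^{-1}g')\big)\,dg,\qquad
a^*(g):=\Delta(g)^{-1}\alpha_g\big(a(g^{-1})^\dagger\big).
\]
They restrict to the usual operations on $\cD$. We also multiply $a\in\cA^\circ$ on the right by $D\in\bU$ and by $g\in\Ge$:
\[
(aD)(g'):=a(g')\,\alpha_{g'}(D),\qquad (ag)(g'):=\Delta(g)^{-1}a(g'g^{-1}).
\]
By \eqref{eq-coeff}, all four operations take values in $\cA^\circ$.

For a unitary representation $(\pi,\rho^\pi,\cH)$, define a linear map $\whpi$ from $\cA^\circ$ to the linear operators on $\cH$ by
\[
\whpi(D\otimes f):=\rho^\pi(D)\pi(f).
\]
Set $\|a\|:=\sup\|\whpi(a)\|\in[0,\infty]$, the supremum being over all unitary representations of $(G,\fg)$.

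\begin{prp}\label{prp-bound}
$\|a\|<\infty$ for every $a\in\cA^\circ$.
\end{prp}

\begin{proof}
Let $\bU_0$ be the unital subalgebra generated by $\gev$, and let $\bU_{k+1}$ be the span of $\god\bU_k$. The relation $yx=xy+[y,x]$ shows inductively that $\gev\bU_k\subseteq\bU_k$. Hence $\sum_k\bU_k$ is a left ideal containing $1$, and so equals $\bU$.

We prove $\|D\otimes f\|<\infty$ for $D\in\bU_k$ by induction on $k$. For $k=0$, \eqref{eq-garding} gives $\whpi(D\otimes f)=\pi(h)$ with $h\in\cD$ independent of $\pi$. If $D\in\bU_k$ and $x\in\god$, then $x^\dagger xD\in\bU_k$ by \eqref{eq-square}. Applying $\|\rho^\pi(x)w\|^2=\la\rho^\pi(x^\dagger x)w,w\ra$ to $w=\whpi(D\otimes f)v$, we obtain
\[
\|xD\otimes f\|^2\le\|x^\dagger xD\otimes f\|\cdot\|D\otimes f\|<\infty.\qedhere
\]
\end{proof}

\begin{lem}\label{lem-rep}
The map $\whpi$ preserves products and adjoints. Furthermore, $\whpi(ag)=\whpi(a)\pi(g)$, and $\whpi(aD)v=\whpi(a)\rho^\pi(D)v$ for $v\in\cH^\infty$.
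\end{lem}

\begin{proof}
The formula for $ag$ is a change of variables. Let $v,w\in\cH^\infty$, and expand $\alpha_g(D)$ as in \eqref{eq-coeff}. By (R3) and (R2),
\[
\la\pi(f)\rho^\pi(D)v,w\ra=\sum_i\int f(g)\eta_i(g)\la\pi(g)v,\rho^\pi(E_i^\dagger)w\ra\,dg
=\sum_i\la\rho^\pi(E_i)\pi(\eta_if)v,w\ra .
\]
Since $(E\otimes f)D=\sum_iEE_i\otimes\eta_if$, this proves the formula for $aD$. That formula implies the first assertion, because the definitions give
\[
a(D\otimes f)=(aD)f,\qquad (E\otimes h)f=E\otimes(h\star f),\qquad (D\otimes f)^*=(1\otimes f^*)D^\dagger.\qedhere
\]
\end{proof}

\section{The $C^*$-algebra $\cA$}\label{sec-cstar}

By Proposition \ref{prp-bound} and Lemma \ref{lem-rep}, $\|\cdot\|$ is a $C^*$-seminorm on $\cA^\circ$. The $C^*$-algebra $\cA=\cA(G,\fg)$ is the completion of $\cA^\circ$ modulo the elements of seminorm zero. (One gets the same seminorm from cyclic representations alone, which is how it is defined in \cite{NS}; see Remark \ref{rmk-cyclic}.) We use the same symbol for an element of $\cA^\circ$ and for its image in $\cA$.

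\begin{lem}\label{lem-id}
For $a\in\cA^\circ$, $D,E\in\bU$, $y\in\gev$, $g\in\Ge$ and $f\in\cD$, the following identities hold in $\cA$.
\begin{itemize}
\item[\rm(a)] $y\otimes f=\RR_yf$.
\item[\rm(b)] $(D\otimes f)^*(E\otimes f)=f^*(D^\dagger E\otimes f)$.
\item[\rm(c)] $(aD)f=a(D\otimes f)$ and $(ag)f=a(\LL_gf)$.
\item[\rm(d)] $(aD)E=a(DE)$ and $(ag)D=(a\,\alpha_g(D))g$.
\end{itemize}
\end{lem}

\begin{proof}
Apply any $\whpi$. By Lemma \ref{lem-rep}, (R1)--(R3) and \eqref{eq-garding}, the two sides become bounded operators that agree on $\cH^\infty$. Their difference therefore has seminorm zero.
\end{proof}

\section{Nondegenerate $*$-representations of $\cA$}\label{sec-nondeg}

Since $\|\whpi(a)\|\le\|a\|$, each $\whpi$ extends uniquely to a $*$-representation of $\cA$. It is nondegenerate because $\whpi(f_n)=\pi(f_n)\to1$ strongly. We now show that there are no others.

\begin{prp}\label{prp-onto}
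Every nondegenerate $*$-representation $\Pi:\cA\to B(\cH)$ equals $\whpi$ for some unitary representation $(\pi,\rho^\pi,\cH)$ of $(G,\fg)$.
\end{prp}

\begin{proof}
By nondegeneracy, two vectors are equal if they have the same image under $\Pi(a)$ for all $a\in\cA^\circ$. We refer to this as \emph{cancelling} $\Pi(a)$. By Lemma \ref{lem-id}(b), for $v,w\in\cH$ we have
\begin{equation}\label{eq-inner}
\la\Pi(E\otimes f)v,\Pi(D\otimes f)w\ra=\la\Pi(D^\dagger E\otimes f)v,\Pi(f)w\ra .
\end{equation}

\medskip\noindent\textbf{Step 1.} We construct $\pi$. If $\Pi(f)v=0$ for all $f\in\cD$, then \eqref{eq-inner} with $E=D$ and $w=v$ gives $\Pi(D\otimes f)v=0$ for all $D$ and $f$, so $v=0$. Thus $\Pi$ is nondegenerate on $\cD$. As $\|\Pi(f)\|\le\|f\|_{L^1}$, there is a strongly continuous unitary representation $\pi$ of $\Ge$ with $\pi(f)=\Pi(f)$. Lemma \ref{lem-id}(c) gives $\Pi(a)\pi(g)\pi(f_n)=\Pi(ag)\pi(f_n)$, and hence
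\begin{equation}\label{eq-g}
\Pi(a)\pi(g)=\Pi(ag)\quad\text{for }a\in\cA^\circ,\ g\in\Ge .
\end{equation}

\medskip\noindent\textbf{Step 2.} We construct $\rho^\pi$ on $\fg_\C$. For $y\in\gev$, Lemma \ref{lem-id}(a) and \eqref{eq-garding} give
\begin{equation}\label{eq-even}
\Pi(y\otimes f)=\dd\pi(y)\pi(f).
\end{equation}
For $x\in\god$, it follows from \eqref{eq-inner}, \eqref{eq-square} and \eqref{eq-even} that
\[
\|\Pi(x\otimes f)v\|^2=\tfrac12\big|\la\dd\pi([x,x])\pi(f)v,\pi(f)v\ra\big| .
\]
By linearity, each $x\in\fg_\C$ therefore admits a constant $C_x$ such that
\[
\|\Pi(x\otimes f)v\|\le C_x\|\pi(f)v\|_{C^1}\quad\text{for all }f\in\cD,\ v\in\cH .
\]
Let $v\in\cH^\infty$. Taking $f=f_n-f_k$ and using Lemma \ref{lem-C1}, we see that
\[
\rho^\pi(x)v:=\lim_{n\to\infty}\Pi(x\otimes f_n)v
\]
exists in $\cH$. It is bilinear in $(x,v)$, and $\|\rho^\pi(x)v\|\le C_x\|v\|_{C^1}$. Letting $f=f_n$ and $n\to\infty$ in \eqref{eq-even} gives (R1). Doing the same in \eqref{eq-inner}, with $E=1$ and $D=x^\dagger$, gives (R2) for $x$. Finally, $\Pi(a)\Pi(x\otimes f_n)v=\Pi(ax)\pi(f_n)v$ by Lemma \ref{lem-id}(c), so that
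\begin{equation}\label{eq-x}
\Pi(a)\rho^\pi(x)v=\Pi(ax)v\quad\text{for }a\in\cA^\circ,\ x\in\fg_\C,\ v\in\cH^\infty .
\end{equation}

\medskip\noindent\textbf{Step 3.} We show that $\rho^\pi(x)$ preserves $\cH^\infty$. Let $v\in\cH^\infty$. By \eqref{eq-g}, \eqref{eq-x} and Lemma \ref{lem-id}(d),
\[
\Pi(a)\pi(g)\rho^\pi(x)v=\Pi\big((ag)x\big)v=\Pi\big((a\,\alpha_g(x))g\big)v=\Pi(a)\rho^\pi(\alpha_g(x))\pi(g)v .
\]
Cancelling $\Pi(a)$ gives (R3) for $x$:
\[
\pi(g)\rho^\pi(x)v=\rho^\pi(\Ad(g)x)\,\pi(g)v .
\]
By Step 2, $(x,w)\mapsto\rho^\pi(x)w$ extends to a bounded bilinear map $\fg_\C\times\cH^1\to\cH$. By Lemma \ref{lem-C1}, the right side is therefore smooth in $g$. Hence so is the left side, that is, $\rho^\pi(x)v\in\cH^\infty$.

\medskip\noindent\textbf{Step 4.} We can now iterate \eqref{eq-x}. Using Lemma \ref{lem-id}(d), we get
\[
\Pi(a)\rho^\pi(x_1)\cdots\rho^\pi(x_k)v=\Pi\big(a(x_1\cdots x_k)\big)v
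\quad\text{for }x_1,\dots,x_k\in\fg_\C,\ v\in\cH^\infty .
\]
Cancelling $\Pi(a)$ shows that every linear relation among products in $\bU$ also holds among the corresponding operators. So $\rho^\pi$ extends to a unital homomorphism on $\bU$, with $\Pi(a)\rho^\pi(D)v=\Pi(aD)v$. Thus $(\pi,\rho^\pi,\cH)$ is a unitary representation. By Lemma \ref{lem-id}(c),
\[
\Pi(a)\rho^\pi(D)\pi(f)=\Pi(aD)\Pi(f)=\Pi(a)\Pi(D\otimes f),
\]
and a last cancellation gives $\whpi=\Pi$ on $\cA^\circ$, hence on $\cA$.
\end{proof}

\begin{thm}[Neeb--Salmasian]\label{thm-main}
Let $(G,\fg)$ be a finite dimensional Lie supergroup. The assignment $(\pi,\rho^\pi,\cH)\mapsto(\whpi,\cH)$, which leaves intertwining operators unchanged, is an isomorphism from the category of unitary representations of $(G,\fg)$ onto the category of nondegenerate $*$-representations of $\cA(G,\fg)$.
\end{thm}

\begin{proof}
Let $(\pi,\rho^\pi,\cH)$ and $(\sigma,\rho^\sigma,\cK)$ be unitary representations, and let $T:\cH\to\cK$ be bounded. If $T$ is a morphism, then it intertwines $\rho^\pi(D)\pi(f)$ with $\rho^\sigma(D)\sigma(f)$, and hence $\whpi$ with $\whsi$.

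Conversely, suppose that $T$ intertwines $\whpi$ with $\whsi$. By Lemma \ref{lem-rep}, for $a\in\cA^\circ$ we have
\[
\whsi(a)T\pi(g)=T\whpi(ag)=\whsi(ag)T=\whsi(a)\sigma(g)T .
\]
Cancelling $\whsi(a)$ gives $T\pi(g)=\sigma(g)T$, and so $T\cH^\infty\subseteq\cK^\infty$. Likewise, for $v\in\cH^\infty$,
\[
\whsi(a)T\rho^\pi(D)v=T\whpi(aD)v=\whsi(aD)Tv=\whsi(a)\rho^\sigma(D)Tv .
\]
Thus $T$ is a morphism, and the functor is bijective on morphisms. Taking $T=1$ shows that it is injective on objects. By Proposition \ref{prp-onto} it is surjective on objects.
\end{proof}

\begin{rmk}\label{rmk-cyclic}
Call a unitary representation \emph{cyclic} if $\pi(G)\rho^\pi(\bU)v$ spans a dense subspace for some homogeneous $v\in\cH^\infty$. These are the representations called cyclic up to parity change in \cite{NS}. Both parities must be admitted, as the trivial supergroup already shows.

By Theorem \ref{thm-main}, every nonzero closed $\whpi(\cA)$-invariant subspace is a subrepresentation, so it contains a homogeneous smooth vector $v\ne0$. The subrepresentation $\overline{\whpi(\cA)v}$ is cyclic, because $\whpi((D\otimes f)^*)v=\pi(f^*)\rho^\pi(D^\dagger)v$ lies in the closed span of $\pi(G)\rho^\pi(\bU)v$. By Zorn's Lemma, $\whpi$ is a direct sum of cyclic representations. These therefore suffice to compute $\|a\|$, and $\cA$ is the algebra of \cite{NS}. The functor is also the same, and hence so is its inverse.
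\end{rmk}

\section{Unique direct integral decompositions}\label{sec-unique}

Theorem \ref{thm-main} transfers questions of disintegration from $(G,\fg)$ to $\cA$, where the results of \cite{Di} apply. For uniqueness, Neeb and Salmasian use the condition that $\cA$ be \emph{CCR}, meaning that it acts by compact operators in every irreducible representation. Their criterion for this \cite[Sec.\ 7]{NS} was proved with the Dixmier--Malliavin Theorem. It also follows from Lemma \ref{lem-id}(b).

\begin{cor}
The algebra $\cA$ is CCR if and only if $\pi(f)$ is compact for every $f\in C_c^\infty(G)$ and every irreducible unitary representation $(\pi,\rho^\pi,\cH)$ of $(G,\fg)$.
\end{cor}

\begin{proof}
Irreducible representations correspond under Theorem \ref{thm-main}, and necessity follows from $\pi(f)=\whpi(f)$. Conversely, if $\pi(f)$ is compact for $f\in C_c^\infty(G)$, then it is compact for all $f\in\cD=C_c^\infty(G)+\LL_\varepsilon C_c^\infty(G)$. For $S:=\whpi(D\otimes f)$, the operator $S^*S=\pi(f)^*\,\whpi(D^\dagger D\otimes f)$ is then compact, and hence so is $S$. Such operators span a dense subspace of $\whpi(\cA)$.
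\end{proof}

In \cite[Sec.\ 7]{NS} this criterion is verified for connected Lie supergroups that are nilpotent or satisfy $\gev=[\god,\god]$. That verification rests on the structure of their irreducible representations. It is separate from the theorem proved here, and we claim no simplification of it.

\end{document}
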